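\documentclass{article}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The exact length of the prediction interval for fair-dice-like systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Escape rates and other asymptotic characteristics of a chaotic system do not tell us which part of the phase space an orbit is most likely to enter for the first time at a given moment. For systems equivalent to a fair die with $q$ faces, this finite-time question has an answer. Bolding and Bunimovich \cite{BB}, building on the comparison of holes in \cite{BY}, showed that the $q^k$ cells of the $k$-th refinement of the basic Markov partition keep a fixed ranking during an initial interval of time. Later the ranking is reversed. They bounded the length of the initial interval from below by a linear function of $k$. Bunimovich and Kovalenko \cite{BK} proved that the growth is exponential. For large $k$ they found the moment at which two cells exchange places, up to a factor $1+o(1)$, and deduced the lower bound $\frac12q^{k-1}\ln q$.

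In this paper we find the length of the interval exactly, whenever the partition has at least $1000$ cells. For a fair coin the ranking first fails at the moment $2^k$. For a die with an odd number of faces it first fails at the moment $q^k+(q-1)/2$. For even $q\ge4$ the answer is $q^k+q/2$ or $q^k+q/2-1$, and an explicit inequality decides which. We also compute the moment of exchange for every pair of cells, with an \emph{additive} error of at most $4k^2q^{-k}$ in place of the error $o(q^k)$ in \cite{BK}. Finally, we show that fairness is essential: for every biased die the ranking fails before the moment $k$, even among cells of equal measure.

As in \cite{BK}, we isolate the leading exponent of each first hitting probability. The gain in precision comes from not expanding the two exponents separately. Instead we write their intersection time as an exact average of a logarithmic derivative, in which the main cancellation has already taken place.

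\section{Basic definitions and notation}

We use the setting of \cite{BB,BK}.

\begin{definition}
A uniformly hyperbolic map $T$ with an invariant probability measure $\mu$ is \emph{fair-dice-like} (FDL) if it has a Markov partition $C^1,\dots,C^q$, $q\ge 2$, for which every set $C^{i_0}\cap T^{-1}C^{i_1}\cap\dots\cap T^{-(k-1)}C^{i_{k-1}}$ has measure $q^{-k}$.
\end{definition}

These sets form the $k$-th refinement of the partition. They are coded by the words of length $k$ in an alphabet of $q$ letters. The standard example is $x\mapsto qx \pmod 1$.

For a word $w$ of length $k$, let $h_w(n)$ count the strings of length $n$ whose only occurrence of $w$ is at the end. The \emph{first hitting probability} at the moment $n\ge0$ is $P_h(w,n)=h_w(n+k)/q^{n+k}$. Linear interpolation between consecutive integers gives the \emph{first hitting probability curve} of $w$.

A \emph{border} of $w$ is a nonempty prefix which is also a suffix. It is \emph{proper} if it is shorter than $w$. Put $b_i=b_i(w)=1$ if $w$ has a border of length $i$, and $b_i=0$ otherwise. The binary number $b_kb_{k-1}\dots b_1$ is the \emph{autocorrelation} of $w$. We write $w\succ v$ if the words $w$ and $v$ have the same length and $w$ has the larger autocorrelation. Let
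\[
A_w(y)=\sum_{i=1}^k b_iy^{i-1},\qquad a_w(x)=qA_w(qx)=\sum_{i=1}^k b_iq^ix^{i-1},\qquad p_w(x)=1-(1-x)a_w(x).
\]
The classical generating function of $h_w$ (\cite{GO}, \cite[Proposition I.4]{FS}) takes the form
\begin{equation}\label{eq:gf}
\sum_{n\ge0}P_h(w,n)\,x^{-n-k}=\frac1{p_w(x)} .
\end{equation}
In particular, words with equal autocorrelations have the same curve. We will use the numbers
\[
M_w=a_w(1),\qquad \sigma_w=\frac{a_w'(1)}{a_w(1)},\qquad L_w=M_w-\sigma_w-\frac12 ,
\]
where primes denote derivatives, and the mean
\[
\Lambda(a,b)=\frac{ab\ln(a/b)}{a-b}\qquad(a>b>0).
\]
Since $\Lambda(a,b)$ is the reciprocal of the logarithmic mean of $1/a$ and $1/b$, it increases in each variable, is homogeneous of degree one, and lies between the harmonic and the geometric means of $a$ and $b$.

\section{Main Results}

Our starting point is the single intersection theorem, which we state for words of equal length.

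\begin{theorem*}[{\cite[Theorem 2.2]{BB}}]
Consider an FDL-system and words $w\succ v$. There is an integer $N=N(w,v)$ such that $P_h(w,n)\le P_h(v,n)$ for $n<N$ and $P_h(w,n)>P_h(v,n)$ for $n\ge N$.
\end{theorem*}

The two curves therefore meet at a unique point $t=t(w,v)$ of $[N-1,N)$. We call it the \emph{intersection time}, and we have $N=\lfloor t\rfloor+1$. Let $N_{\min}(q,k)$ be the minimum of $N(w,v)$ over all pairs $w\succ v$ of length $k$. The initial hierarchy of all the curves holds at the moments $0,1,\dots,N_{\min}-1$ and fails at the moment $N_{\min}$. Thus $N_{\min}$ is the length of the first time interval.

The main theorem of \cite{BK} says, in our notation, that $N(w,v)=(1+o(1))\Lambda(M_w,M_v)$ as $k\to\infty$, uniformly in the pair. Our first result makes the additive error exponentially small.

\begin{theorem}\label{th:main}
Consider an FDL-system and words $w\succ v$ of length $k\ge2$, where $q^k\ge1000$. Put $D=a_w-a_v$, $\xi=1-1/L_w$ and
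\[
\nu=\Lambda(L_w,L_v)+\sigma_w+\sigma_v-k+\frac12-\frac{\xi D'(\xi)}{D(\xi)} .
\]
Then
\[
|t(w,v)-\nu|\le 4k^2q^{-k}.
\]
In particular, $N(w,v)=\lfloor\nu\rfloor+1$ unless $\nu$ is within $4k^2q^{-k}$ of an integer.
\end{theorem}

This also shows how accurate the main term found in \cite{BK} is.

\begin{corollary}\label{cor}
Under the same conditions,
\[
|t(w,v)-\Lambda(M_w,M_v)|\le
\begin{cases}
1.5k+6,& q\ge3,\\
1.5k+2+1.5\cdot2^{k/2},& q=2.
\end{cases}
\]
For $q=2$ and every $k\ge10$ there is a pair for which the left side exceeds $2^{\lfloor k/2\rfloor}-2$.
\end{corollary}

Our second result gives the length of the first time interval with no error term.

\begin{theorem}\label{th:exact}
Consider an FDL-system, and let $k\ge2$ and $q^k\ge1000$. Then
\[
N_{\min}(q,k)=
\begin{cases}
2^k,& q=2,\\
q^k+(q-1)/2,& q\text{ odd},\\
q^k+q/2,& q\ge4\text{ even and }3(k-1)(k-q)>q^2,\\
q^k+q/2-1,& q\ge4\text{ even and }3(k-1)(k-q)\le q^2.
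\end{cases}
\]
\end{theorem}

\begin{remark}
The finitely many pairs $(q,k)$ with $k\ge2$ and $q^k<1000$ are not covered. We have not optimized this threshold, but some restriction is needed. For $q=k=2$ the sequences $h_w(n+2)$ begin with $1,1,2,3,5,8$ and $1,2,3,4,5,6$, so $N_{\min}(2,2)=5$.
\end{remark}

For a general Bernoulli measure, let $P_h(w,n)$ be the probability that the first occurrence of $w$ starts at position $n\ge0$. The next statement shows that no biased die has an exponentially long first interval.

\begin{proposition}\label{prop:biased}
Consider a Bernoulli shift whose letters have positive probabilities which are not all equal. For every sufficiently large $k$ there are words $w,v$ of length $k$ and of equal measure, and moments $n_1<n_2<n_3$ with $n_2<k$, such that $P_h(w,n)-P_h(v,n)$ is negative at $n_1$, positive at $n_2$ and negative at $n_3$.
\end{proposition}

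A related result is due to Riis and Paterson \cite{RP}. They showed that for every biased coin there are two words whose waiting times are not stochastically ordered. Their example for this uses words of different measures.

\section{Proof of the Main Theorem \ref{th:main}}

In this section and the next we write $Q=q^k\ge1000$ and $m=k-1$. Since $k\le\log_2Q$, we have $k/Q<0.01$ and $k^2/Q<0.1$. Also, $(q,k)$ is coordinatewise at least as large as one of the pairs
\begin{equation}\label{eq:pairs}
(32,2),\quad(10,3),\quad(6,4),\quad(4,5),\quad(3,7),\quad(2,10).
\end{equation}
The symbol $O^*(y)$ denotes a quantity of absolute value at most $y$, and $S[f](x)=xf'(x)/f(x)$. For every word $w$,
\begin{equation}\label{eq:Msigma}
Q\le M_w<2Q,\qquad m-1\le\sigma_w\le m .
\end{equation}
The lower bound on $\sigma_w$ holds because $M_w(\sigma_w-m+1)=\sum_i(i-m)b_iq^i\ge Q-Q/(q-1)^2\ge0$.

We first dispose of the non-dominant exponents and locate the leading one. We then find where two leading exponents intersect, and finally return to the curves themselves.

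\subsection{Non-dominant exponents}

The following argument is that of \cite[Proposition 4.1]{BK}, with a different radius.

\begin{lemma}\label{lem:rouche}
Let $r=7/(4q)$. Then $|p_w|\ge1$ on the circle $|x|=r$, and exactly $k-1$ of the $k$ roots of $p_w$ lie inside this circle.
\end{lemma}

\begin{proof}
The monic polynomial $(y-b_{k-1})A_w(y)$ has no term of degree $k-1$, and its coefficients lie in $\{-1,0,1\}$. For $|y|\ge7/4$ its modulus is therefore at least
\[
|y|^k-\frac{|y|^{k-1}}{|y|-1}\ge\frac5{12}|y|^{k-1}.
\]
Hence all roots of $A_w$ lie in $|y|<7/4$, and on $|y|=7/4$ we have
\[
|(y-q)A_w(y)|\ge\frac5{33}\Big(q-\frac74\Big)\Big(\frac74\Big)^{k-1}>2 .
\]
The last inequality needs to be checked only for the pairs \eqref{eq:pairs}. Since $p_w(y/q)=1+(y-q)A_w(y)$, Rouch\'e's theorem completes the proof.
\end{proof}

\subsection{The leading exponent}

\begin{proposition}\label{prop:root}
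The remaining root of $p_w$ is $\lambda_w=1-1/K_w$, where
\begin{equation}\label{eq:K}
M_w-\sigma_w-\tau\le K_w\le M_w-\sigma_w,\qquad \tau=0.52\,mk/Q<0.06 .
\end{equation}
Moreover, $c_w=\lambda_w^m/p_w'(\lambda_w)$ is positive, and
\begin{equation}\label{eq:lead}
P_h(w,n)=c_w\lambda_w^n\big(1+O^*(Q^{-7})\big)\qquad\text{for } n\ge Q/2 .
\end{equation}
\end{proposition}

\begin{proof}
We omit the index $w$. Write $a(x)=M\,\mathbb E x^J$, where $J$ is a random variable with values in $\{0,\dots,m\}$ and mean $\sigma$. The number $1-1/K$ is a root of $p$ exactly when $a(1-1/K)=K$.

First take $K=M-\sigma$. By \eqref{eq:Msigma} we have $\mathbb EJ(J-1)\le\sigma(m-1)\le\sigma^2$, so
\[
a(1-1/K)\le M\Big(1-\frac\sigma K+\frac{\sigma^2}{2K^2}\Big)=K-\frac{\sigma^2}K+\frac{M\sigma^2}{2K^2}\le K .
\]
Next take $K=M-\sigma-\tau>0.99Q$. By Taylor's formula,
\[
K(1-1/K)^{-\sigma}\le K+\sigma+\frac{mk}{2K}(1-1/K)^{-k-1}\le K+\sigma+\tau=M .
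\]
Jensen's inequality now gives $a(1-1/K)\ge M(1-1/K)^\sigma\ge K$. So there is a root satisfying \eqref{eq:K}. It lies outside the circle of Lemma \ref{lem:rouche}.

At this root $p'(\lambda)=K-a'(\lambda)/K$. This number belongs to $(0,2Q)$, because $0\le a'(\lambda)\le mM<K^2$. By \eqref{eq:gf} and the residue theorem,
\[
P_h(w,n)=\frac{\lambda^{n+m}}{p'(\lambda)}+\frac1{2\pi i}\oint_{|x|=r}\frac{x^{n+m}}{p(x)}\dd x=c\lambda^n+O^*(r^{n+k}).
\]
For $n\ge Q/2$ the relative error is at most $2Q(r/\lambda)^n\le2Q\cdot0.88^{Q/2}\le Q^{-7}$.
\end{proof}

\subsection{Intersection of the leading exponents}

Fix $w\succ v$. Put $\delta_i=b_i(w)-b_i(v)$, and let $j$ be the largest index with $\delta_j\ne0$. Then $\delta_j=1$ and $j<k$. The number
\[
\Delta=M_w-M_v=\sum_{i\le j}\delta_iq^i
\]
is a positive multiple of $q$. By \eqref{eq:Msigma} and \eqref{eq:K} we have $K_w-K_v=\Delta+O^*(1.06)$, and so $0.9\le K_w-K_v\le1.53\Delta$. Set
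\[
I=[\lambda_v,\lambda_w],\qquad \ell=\ln\frac{\lambda_w}{\lambda_v},\qquad \langle f\rangle=\frac1\ell\int_If(x)\frac{\dd x}x,\qquad \kappa=\frac1{1-x},\qquad z=\frac1{qx}.
\]
As $x$ runs over $I$, the variable $\kappa$ runs over $[K_v,K_w]$, and $\dd x/x=\dd\kappa/(\kappa(\kappa-1))$. The bounds \eqref{eq:Msigma} and \eqref{eq:K} also give $K_v\le L_w\le K_w$, so $\xi\in I$. Since $K_u-1\ge0.989M_u$ for $u\in\{w,v\}$, we obtain
\begin{equation}\label{eq:ell}
\frac{0.9}{4Q^2}\le\ell\le\frac{K_w-K_v}{(K_w-1)(K_v-1)}\le\frac{1.57\,\Delta}{QM_w}.
\end{equation}
For $\lambda_v\le x<1$ we have $\kappa\ge0.99Q$, $1/x-1\le1.02/Q$, $x^m\ge0.989$ and $0\le z-1/q\le0.51/Q$. In particular $z\le0.5006$, whence
\begin{equation}\label{eq:sums}
\sum_{i\ge1}iz^{i-1}\le4.01,\qquad\sum_{i\ge1}iz^i\le2.01,\qquad\sum_{i\ge1}i^2z^i\le6.04 .
\end{equation}

\subsubsection{Estimates of the difference of the autocorrelation polynomials}

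\begin{lemma}\label{lem:D}
Let $\gamma=\Delta/q^j$. Then $\gamma\ge\sqrt{2/Q}$, and $\gamma\ge1/2$ if $q\ge3$. On $I$ we have
\[
D\ge0.939\,\Delta,\qquad S[D]=j-1+O^*(2.12/\gamma),\qquad \max_IS[D]-\min_IS[D]\le13/Q .
\]
\end{lemma}

\begin{proof}
Write $D(x)=q^jx^{j-1}\Gamma(z)$, where $\Gamma(z)=1+\sum_{i=1}^{j-1}\delta_{j-i}z^i$. Then $\gamma=\Gamma(1/q)$, which is at least $1/2$ for $q\ge3$.

Suppose that $\gamma<1/4$. Then $q=2$, $j\ge3$ and $\delta_{j-1}=\delta_{j-2}=-1$. So $v$ has borders of lengths $j-1$ and $j-2$, and the longer one must be a power of a single letter. If $2(j-1)\ge k$, then $v$ itself is a power of this letter, contrary to $b_j(v)=0$. Hence $4^j\le2Q$. As $\Delta\ge2$, we get $\gamma\ge\sqrt{2/Q}$ and $q^j/\gamma=4^j/\Delta\le Q$.

Since $M_w\ge Q+q^j\ge3q^j$, it follows that in all cases
\begin{equation}\label{eq:gamma}
\gamma\ge\sqrt{2/Q},\qquad \frac{q^j}{M_w}\le\frac13,\qquad\frac{q^j}{\gamma M_w}\le\frac43 .
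\end{equation}
By \eqref{eq:sums}, $|\Gamma(z)-\gamma|\le2.05/Q\le0.05\gamma$. This gives the bound on $D$, and also the bound on $S[D]=j-1-z\Gamma'/\Gamma$. Differentiating once more, we find
\[
\Big|x\frac{\mathrm d}{\mathrm dx}S[D]\Big|=\Big|\frac{z(z\Gamma')'}\Gamma-\Big(\frac{z\Gamma'}\Gamma\Big)^2\Big|\le\frac{6.4}\gamma+\frac{4.5}{\gamma^2}.
\]
The oscillation of $S[D]$ on $I$ is at most $\ell$ times this bound. By \eqref{eq:ell} and \eqref{eq:gamma}, it does not exceed $1.57(6.4/3+6)/Q<13/Q$.
\end{proof}

\subsubsection{Estimates of the quotient polynomials}

\begin{lemma}\label{lem:R}
For $u\in\{w,v\}$, the polynomial $R_u(x)=p_u(x)/(x-\lambda_u)$ is positive on $I$ and satisfies there
\[
-6.3/Q\le S[R_u]-\sigma_u\le1.04\,m^2/Q .
\]
\end{lemma}

\begin{proof}
We omit the index $u$. From $(1-\lambda)a(\lambda)=1$ we get $R=a-E/K$, where
\[
E(x)=\frac{a(x)-a(\lambda)}{x-\lambda}
\]
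has degree $m-1$ and nonnegative coefficients. Thus $0\le S[E]\le m-1$ and $0<E\le a'(1)\le mM$ on $I$. Put $e=E/(Ka)$. Since $a\ge0.989M$ and $K\ge0.99Q$, we have $0<e\le1.022\,m/Q$. Hence $R>0$, and
\[
S[R]=S[a]+\frac e{1-e}\big(S[a]-S[E]\big),\qquad 0<\frac e{1-e}\le\frac{1.04\,m}Q .
\]
The derivative of $S[a]$ with respect to $\ln x$ is the variance of the distribution on $i\in\{0,\dots,m\}$ with weights proportional to $b_{k-i}z^i$. Since $b_k=1$, this variance lies in $[0,6.04]$ by \eqref{eq:sums}. Therefore $\sigma-6.2/Q\le S[a]\le\sigma$ on $I$. By \eqref{eq:Msigma}, $-6.2/Q\le S[a]-S[E]\le m$, and the lemma follows.
\end{proof}

\subsubsection{Finding the intersection time}

Define the real number $n^*$ by $c_w\lambda_w^{n^*}=c_v\lambda_v^{n^*}$, that is, by
\begin{equation}\label{eq:nstar}
(n^*+m)\,\ell=\ln\frac{p_w'(\lambda_w)}{p_v'(\lambda_v)} .
\end{equation}
Put $\nu_0=\Lambda(L_w,L_v)+\sigma_w+\sigma_v-k+\frac12$, so that $\nu=\nu_0-S[D](\xi)$.

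\begin{proposition}\label{prop:avg}
The following identity holds:
\begin{equation}\label{eq:identity}
n^*=\big\langle\kappa-k+S[R_w]+S[R_v]-S[D]\big\rangle .
\end{equation}
Moreover,
\begin{equation}\label{eq:nstarbounds}
-\frac{0.75\,mk+12.9}Q\le n^*-\nu_0+\langle S[D]\rangle\le\frac{2.08\,m^2+0.3}Q .
\end{equation}
\end{proposition}

\begin{proof}
We start from $p_v-p_w=(1-x)D$, the relation which also underlies the comparison of waiting times in \cite{RP}. Evaluating it at the two ends of $I$ gives
\[
(\lambda_w-\lambda_v)R_v(\lambda_w)=(1-\lambda_w)D(\lambda_w),\qquad(\lambda_w-\lambda_v)R_w(\lambda_v)=(1-\lambda_v)D(\lambda_v).
\]
The function $G=R_wR_v/((1-x)D)$ is positive on $I$ by Lemmas \ref{lem:D} and \ref{lem:R}. Since $R_u(\lambda_u)=p_u'(\lambda_u)$, the two equalities show that
\[
G(\lambda_u)=\frac{p_u'(\lambda_u)}{\lambda_w-\lambda_v}\qquad\text{for both }u=w\text{ and }u=v .
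\]
Hence the right side of \eqref{eq:nstar} equals $\ell\langle S[G]\rangle$. As $S[1/(1-x)]=\kappa-1$, this proves \eqref{eq:identity}.

It remains to average $y=\kappa-\frac12$. In this variable $\dd x/x=\dd y/(y^2-\frac14)$. The mean of $y$ with respect to $\dd y/y^2$ is exactly $\Lambda(K_w-\frac12,K_v-\frac12)$. The ratio of the two weights lies in $[1,1+0.26/Q^2]$, and $y$ ranges over an interval of length at most $1.01Q$. So the two means differ by at most $0.3/Q$.

By \eqref{eq:K} we have $(1-\tau/L_v)L_u\le K_u-\frac12\le L_u$. The properties of $\Lambda$ then give
\[
0\le\Lambda(L_w,L_v)-\Lambda(K_w-\tfrac12,K_v-\tfrac12)\le\tau\sqrt{L_w/L_v}\le1.43\,\tau\le0.75\,mk/Q .
\]
Substituting these estimates and Lemma \ref{lem:R} into \eqref{eq:identity} proves \eqref{eq:nstarbounds}.
\end{proof}

\subsection{Intersection of the first hitting probability curves}

\begin{lemma}\label{lem:transfer}
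We have $|t-n^*|\le1.1/Q$. If the distance from $n^*$ to the nearest integer is at least $Q^{-4}$, then $N=\lfloor n^*\rfloor+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:D}, $S[D]\le k+1.5\sqrt Q$, so \eqref{eq:identity} gives $n^*>0.9Q$. Let $n=n^*+\theta$ be an integer with $|\theta|\le2$, and put $C=c_w\lambda_w^{n^*}$. Since $\lambda_w^\theta-\lambda_v^\theta=\theta\ell\langle x^\theta\rangle$, relations \eqref{eq:lead} and \eqref{eq:ell} yield
\[
\frac{P_h(w,n)-P_h(v,n)}{C\ell}=\theta\langle x^\theta\rangle+O^*(10\,Q^{-5}).
\]
This has the sign of $\theta$ when $|\theta|\ge Q^{-4}$. The single intersection theorem now implies the second assertion. It also implies that $N-1$ and $N$ are always within $1+Q^{-4}$ of $n^*$. At these two points the right side equals $n-n^*+O^*(1.1/Q)$. Interpolating linearly to the point $t$, we get $0=t-n^*+O^*(1.1/Q)$.
\end{proof}

Together with \eqref{eq:nstarbounds}, the lemma gives
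\begin{equation}\label{eq:fine}
-\frac{0.75\,mk+14}Q\le t-\nu_0+\langle S[D]\rangle\le\frac{2.08\,m^2+1.4}Q .
\end{equation}
By Lemma \ref{lem:D}, replacing $\langle S[D]\rangle$ with $S[D](\xi)$ costs at most $13/Q$. For $k=2$ it costs nothing, because $D$ is constant. In both cases $|t-\nu|\le4k^2/Q$, which proves Theorem \ref{th:main}. We also record the numerical bounds
\begin{equation}\label{eq:coarse}
-0.11\le t-\nu\le0.23 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $(1-k/M_v)M_u\le L_u\le M_u$, we have
\[
0\le\Lambda(M_w,M_v)-\Lambda(L_w,L_v)\le k\sqrt{M_w/M_v}\le1.42k .
\]
By \eqref{eq:Msigma}, the number $\sigma_w+\sigma_v-k+\frac12-(j-1)$ lies in $[-1.5,\,k-1.5]$. So Lemma \ref{lem:D} and \eqref{eq:coarse} give
\[
|t-\Lambda(M_w,M_v)|\le1.42k+1.61+2.12/\gamma ,
\]
and both upper bounds follow from the lower bounds on $\gamma$. For the last assertion take the pair \eqref{eq:extremal} below. It has $t<2^k$, while $\Lambda(M_w,M_v)\ge M_v=2^k+2^{\lfloor k/2\rfloor}-2$.
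\end{proof}

\section{Proof of Theorem \ref{th:exact}}

We first prove a lower bound which eliminates most pairs of words. The remaining pairs are different for a coin and for a die, and we treat them separately.

\subsection{A lower bound for all pairs}

For $u\in\{w,v\}$ put
\[
X_u=M_u-Q,\qquad Y_u=m-\sigma_u=\frac1{M_u}\sum_{i<k}(k-i)\,b_i(u)\,q^i\le0.01X_u .
\]
Let $L_0=Q-k+\frac12\ge0.99Q$. Then $L_u=L_0+X_u+Y_u$, and
\[
\nu_0=Q-1+\Lambda(L_w,L_v)-L_0-Y_w-Y_v .
\]
Since $\Lambda$ lies between the harmonic and the arithmetic means,
\begin{equation}\label{eq:close}
\nu_0=Q-1+\frac{X_w+X_v-Y_w-Y_v}2-\varepsilon,\qquad0\le\varepsilon\le\frac{(L_w-L_v)^2}{3.96\,Q}.
\end{equation}
Next, $\Lambda(L_w,L_v)$ is at least the harmonic mean of $L_0+X_w$ and $L_0+X_v$. As $X_w<Q$, this mean is
\[
L_0+X_v+(X_w-X_v)\frac{L_0+X_v}{2L_0+X_w+X_v}\ge L_0+0.33X_w+0.67X_v .
\]
By \eqref{eq:coarse} we conclude that
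\begin{equation}\label{eq:low1}
t\ge Q-1.11+0.32X_w+0.66X_v-S[D](\xi).
\end{equation}
If $\delta_i=-1$, then $b_i(v)=1$. Hence Lemma \ref{lem:D} gives, on $I$,
\[
S[D]-(j-1)=-\frac1D\sum_{i<j}(j-i)\,\delta_i\,q^ix^{i-1}\le\frac{1.07\,(j-1)X_v}\Delta .
\]
Substituting this into \eqref{eq:low1}, we obtain
\begin{equation}\label{eq:low2}
t\ge Q-1.11+0.32X_w-(j-1)\qquad\text{whenever }\Delta\ge2(j-1).
\end{equation}

\subsection{The fair coin}

Let $q=2$, so that $k\ge10$. We must show that $t\ge Q-1$ for every pair, and that $t<Q$ for some pair.

\subsubsection{Reduction to one family of pairs}

We always have $X_w\ge2^j$, and $0.32\cdot2^j-(j-1)\ge0.28$ for all integers $j\ge1$. So \eqref{eq:low2} gives $t>Q-1$ if $\Delta\ge2(j-1)$.

Now let $\Delta<2(j-1)$, which forces $j\ge3$. By \eqref{eq:low1} and Lemma \ref{lem:D},
\begin{equation}\label{eq:low3}
t\ge Q-1.11+0.98X_w-0.66\Delta-(j-1)-2.12\cdot2^j/\Delta .
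\end{equation}
If $\Delta\ge4$, then $j\ge4$, and we get $t\ge Q-1.11+0.45\cdot2^j-2.32(j-1)>Q-1$.

If $\Delta=2$, then $\delta_i=-1$ for all $i<j$. Suppose that $w$ has a proper border longer than $j$. Then $X_w\ge3\cdot2^j$, and \eqref{eq:low3} again gives $t>Q-1$.

One family remains: $j\ge3$, the only proper border of $w$ has length $j$, and the proper borders of $v$ have lengths $1,\dots,j-1$. Here $2j\le k$, since otherwise $w$ would also have a border of length $2j-k$.

\subsubsection{Estimates for the remaining family}

Put $X=2^j$. Then $X_w=X$, $X_v=X-2$ and
\[
M_wY_w=(k-j)X,\qquad M_vY_v=(k-j+2)X-2k-2 .
\]
Since $0<L_w-L_v\le3$, relation \eqref{eq:close} gives
\begin{equation}\label{eq:crit1}
Q+X-2-\frac{(k-j+1)X-k+1.3}Q\le\nu_0\le Q+X-2 .
\end{equation}
Summing a geometric progression, we find
\[
D=\frac{2\,(1-Xx^{j-1}/\kappa)}{2x-1},\qquad S[D]=\frac{X(\kappa-j)}{\kappa x^{1-j}-X}-2-\frac2{\kappa-2}.
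\]
On $I$ we have $\kappa\ge j^2$, so Bernoulli's inequality gives $\kappa+j-1\le\kappa x^{1-j}\le\kappa+j$. By \eqref{eq:Msigma} and \eqref{eq:K}, both $\kappa+j-1-X$ and $\kappa+j-X$ lie in $[Q-k,Q]$. Therefore
\begin{equation}\label{eq:crit2}
\frac{X(X-2j)-2.1}Q\le S[D]-(X-2)\le\frac{X(X-2j+1)}{Q-k}\le\frac{X(X-2j+1)+k}Q .
\end{equation}
The last step uses $X(X-2j+1)\le Q-k$, which follows from $2j\le k$.

Combining \eqref{eq:fine}, \eqref{eq:crit1} and \eqref{eq:crit2}, we get
\[
t\ge Q-\frac{X(X+k-3j+2)+0.75\,mk+16}Q .
\]
If $2j<k$, then $X^2\le Q/2$, $kX\le0.23Q$ and $0.75\,mk+16\le0.1Q$, so the numerator is less than $Q$. If $2j=k$, the numerator equals
\[
Q-(j-2)2^j+1.5j(2j-1)+16,
\]
which is less than $Q$ because $j\ge5$. Thus $t>Q-1$ for every pair.

Finally, let $j=\lfloor k/2\rfloor\ge5$. The words
\begin{equation}\label{eq:extremal}
w=0^{j-1}1\,0^{k-j-1}1,\qquad v=0^{j-1}1^{k-2j+2}\,0^{j-1}
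\end{equation}
belong to the family. For them $X(X-2j)\ge\frac{22}{32}X^2\ge0.34Q$. The opposite sides of the same three inequalities give
\[
t\le Q-\frac{X(X-2j)-2.08\,m^2-3.5}Q<Q .
\]
Hence $N_{\min}(2,k)=2^k$.

\subsection{Dice with at least three faces}

Let $q\ge3$, and put $n_0=Q-1+q/2$. Call a pair \emph{basic} if $a_w=Qx^m+q$ and $a_v=Qx^m$. An example is $w=01^{k-2}0$, $v=01^{k-1}$.

We have $\Delta\ge q^j/2\ge2(j-1)$, so \eqref{eq:low2} applies to all pairs. A pair which is not basic has $X_w\ge q^{\max(j,2)}$, and so
\[
t\ge Q-2.11+0.32q^2\ge n_0 .
\]
For such a pair $N\ge Q+\lfloor q/2\rfloor$.

For a basic pair we have $S[D]=0$, $X_w=q$ and $X_v=Y_v=0$. Also $Y_w\le m/q^m\le1/32$ by \eqref{eq:pairs}, and $\varepsilon\le(1.01q)^2/(3.96Q)\le0.26$ in \eqref{eq:close}. Hence \eqref{eq:coarse} gives
\begin{equation}\label{eq:basic}
|t-n_0|<0.4 .
\end{equation}
So the minimum $N_{\min}$ is attained at a basic pair. If $q$ is odd, then $n_0$ is a half-integer, and \eqref{eq:basic} gives $N_{\min}=Q+(q-1)/2$.

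\subsection{Dice with an even number of faces}

For even $q$ the number $n_0$ is an integer, and we must decide on which side of it the intersection occurs. By \eqref{eq:basic} and Lemma \ref{lem:transfer}, the following proposition completes the proof of Theorem \ref{th:exact}.

\begin{proposition}
Let $q\ge4$ be even, and put $\mathcal E=3m(k-q)-q^2$. For a basic pair, $n^*>n_0+Q^{-4}$ if $\mathcal E>0$, and $n^*<n_0-Q^{-4}$ if $\mathcal E\le0$.
\end{proposition}

The case $\mathcal E=0$ does occur, for example at $(q,k)=(60,76)$, so two terms of the expansion are needed.

\begin{proof}
\emph{Step 1: an exact formula.} Consider on $I$ the functions
\[
g=\kappa-Qx^m,\qquad\beta=1-g/\kappa,\qquad s=m\beta,\qquad U=xg'(x)=\kappa(\kappa-1-s)>0 .
\]
We have $p_v=g/\kappa$ and $p_w=(g-q)/\kappa$. Thus $g$ increases from $0$ to $q$ on $I$, and $p_u'(\lambda_u)$ is the value of $U/(\kappa-1)$ at $\lambda_u$. By \eqref{eq:nstar}, $n^*+m=\langle S[U]-\kappa\rangle$.

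Differentiating $U$, and using $\kappa(x^{-m}-1)=\sum_{i=1}^mx^{-i}$, we get
\begin{equation}\label{eq:SU}
S[U]=2\kappa-1+2s+\psi_1,\qquad\kappa=Q+g-s-\psi_2,
\end{equation}
where
\[
\psi_1=\frac{s(2s+1-m)}{\kappa-1-s},\qquad\psi_2=\beta\sum_{i=1}^m(x^{-i}-1)=\frac{mk\beta\rho}{2(\kappa-1)},\qquad\rho=\binom k2^{-1}\sum_{i\ge0}\binom k{i+2}(\kappa-1)^{-i}.
\]
Put $\psi_3=m-s=mg/\kappa$. Then $n^*-n_0=\langle g-q/2+\psi_1-\psi_2-\psi_3\rangle$.

Take $g$ as the variable of integration. Then $\dd x/x=\dd g/U$, and the derivative of $1/U$ with respect to $g$ is $-S[U]/U^2$. Integrating the term $g-q/2$ by parts, we obtain
\begin{equation}\label{eq:F}
n^*-n_0=\frac{qF}{\ell Q^3},\qquad F=\frac1q\int_0^q(F_1-F_2-F_3-F_4)\dd g,
\end{equation}
where $F_i=Q^3\psi_i/U$ for $i\le3$, and $F_4=Q^3g(q-g)S[U]/(2U^2)$.

\emph{Step 2: expansion of $F$.} Let $\omega=(k+q)/Q$. By \eqref{eq:pairs}, $\omega\le1/30$. On $I$ we have $|\kappa-Q|\le\omega Q$ and $0\le\psi_i\le1.03\,\omega^2Q$ for $i=1,2,3$. Together with \eqref{eq:SU}, this shows that each quantity in the first row of the table equals $1+c/Q+O^*(2.2\,\omega^2)$, with $c$ given in the second row:
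\[
\begin{array}{c|c|c|c|c|c|c}
\dfrac\kappa Q&\dfrac{\kappa-1}Q&\dfrac{\kappa-1-s}Q&\beta&\dfrac{2s+1-m}k&\dfrac{S[U]}{2Q}&\rho\\[3mm]\hline
g-m&g-k&g-2m-1&-g&-2mg/k&g-1/2&(m-1)/3
\end{array}
\]
Since $|c|\le2\omega Q$, each of them also equals $\exp(c/Q+O^*(5\omega^2))$.

Each $F_i$ is a leading term $f_i$ times at most five of these quantities or their reciprocals. So $F_i=f_i\exp(e_i/Q+O^*(25\omega^2))$, where
\begin{align*}
f_1&=mk,&e_1&=5m+2-4g-2mg/k,\\
f_2&=mk/2,&e_2&=(13m+5)/3-4g,\\
f_3&=mg,&e_3&=4m+1-3g,\\
f_4&=g(q-g),&e_4&=6m+3/2-3g.
\end{align*}
As $|e_i|\le6\omega Q$, it follows that $F_i=f_i\big(1+e_i/Q+O^*(55\omega^2)\big)$.

We now average over $g\in[0,q]$. The mean of $f_1-f_2-f_3-f_4$ is $\mathcal E/6$. The mean of $f_1+f_2+f_3+f_4$ is at most $\frac{13}6\max(k,q)^2$. The mean of $f_1e_1-f_2e_2-f_3e_3-f_4e_4$ is
\[
mk\Big(\frac{17m+7}6-q\Big)-3m^2q-\frac{mq}2+\frac{q^3-q^2}4=\frac{\mathcal E\,(17m+7-7q)}{18}-B,
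\]
where $B=\frac q{36}\big(5q(q-1)+2m(4q-15)\big)>0$. Thus
\begin{equation}\label{eq:Fexp}
F=\frac{\mathcal E}6\Big(1+\frac{17m+7-7q}{3Q}\Big)-\frac BQ+O^*\big(119.2\,\omega^2\max(k,q)^2\big).
\end{equation}

\emph{Step 3: the sign of $F$.} There are three cases.

(i) Let $k\le q$. Then $\mathcal E\le-q^2$, the factor multiplying $\mathcal E/6$ in \eqref{eq:Fexp} exceeds $0.92$, and the error is at most $0.133q^2$. So $F\le-0.02q^2$.

(ii) Let $k>q$ and $\mathcal E\ne0$. The integer $\mathcal E$ is even, and the same factor is at least $1$. So the first term in \eqref{eq:Fexp} has modulus at least $1/3$. Since $k^2/Q\le25/1024$, the error is at most $477k^4/Q^2\le0.285$. Since $kq^2/Q\le80/1024$, we have $B/Q\le13kq^2/(36Q)\le0.029$. Hence $F$ has the sign of $\mathcal E$, and $|F|>0.01$.

(iii) Let $\mathcal E=0$. Then $k>q$ and $3$ divides $q$, so $q\ge6$ and $k\ge7$. Now $B\ge43$, while the error is at most $477k^4/Q^2\le5/Q$. So $F\le-38/Q$.

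In every case $|F|\ge10/Q$, and $F>0$ exactly when $\mathcal E>0$. By \eqref{eq:ell}, $\ell\le1.57q/Q^2$. Therefore \eqref{eq:F} gives $|n^*-n_0|\ge|F|/(1.57Q)>Q^{-4}$.
\end{proof}

\section{Proof of Proposition \ref{prop:biased}}

Choose letters $a$ and $b$ with probabilities $\pi_a>\pi_b$. Fix an integer $r\ge1$ so large that
\begin{equation}\label{eq:r}
\pi_b^{-r}>\sum_{i=1}^{r+1}\pi_a^{-i}.
\end{equation}
For $k\ge4r+2$ put
\[
w=a^{r+1}b^{k-2r-2}a^{r+1},\qquad v=b^ra^{2r+2}b^{k-3r-2}.
\]
These words have the same measure, which we denote by $\mu_0$. The proper borders of $w$ are $a,\dots,a^{r+1}$, and those of $v$ are $b,\dots,b^r$.

Suppose that one of the two words occurs at a position $n<k$. Any earlier occurrence must overlap this one in a proper border, of length at least $k-n$. There is at most one earlier occurrence, because two of them would be at distance at most $r$, whereas neither word has a period smaller than $k-r-1$. Consequently, for $n<k$,
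\[
f(n):=P_h(w,n)-P_h(v,n)=\mu_0^2\Big(\sum_{i=k-n}^{r}\pi_b^{-i}-\sum_{i=k-n}^{r+1}\pi_a^{-i}\Big).
\]
Put $n_1=k-r-1$ and $n_2=k-r$. Then $f(n)=0$ for $n<n_1$ and $f(n_1)<0$. By \eqref{eq:r}, $f(n_2)>0$.

The mean waiting time $\sum_n(n+k)P_h(u,n)$ of a word $u$ equals the sum of the reciprocal measures of all its borders \cite{Li}. By \eqref{eq:r}, it is smaller for $w$ than for $v$. Since $\sum_nf(n)=0$, we get $\sum_{n>n_1}(n-n_1)f(n)<0$. Hence $f(n_3)<0$ for some $n_3>n_2$. \qed

\end{document}
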